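\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\allowdisplaybreaks

\begin{document}
\title{The multiple gamma functions and the finite part of a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33B15, 33D05, 11M35}

\begin{abstract}
We obtain the {\it Weierstrass product representation} of the Vign\'eras
multiple gamma functions, in the explicit form due to Ueno and Nishizawa,
by taking the finite part of one telescoping sum. Their {\it higher
Stirling formula} and their classical limit theorem also receive short proofs.
\end{abstract}

\maketitle

\section{Introduction}
The theory of the multiple gamma functions goes back to Barnes
\cite{bar1}, \cite{bar2}. Vign\'eras \cite{vig} singled out a hierarchy
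$G_n$ of such functions by conditions of Bohr--Mollerup type, and Voros
\cite{vor} and Vardi \cite{var} used these functions to compute
determinants of Laplacians.

Ueno and Nishizawa \cite{un} found the Weierstrass product of $G_n(z+1)$
with a completely explicit exponential factor. They expand the $q$-analogue
of \cite{nis1} by the Euler--MacLaurin formula, cancel the terms that diverge
as $q\to1-0$, and pass to the limit. This gives the higher Stirling formula,
and a long rearrangement of its remainder gives the product.

Several related formulas have appeared since. Adamchik \cite{ada}, starting
from \cite{var}, wrote $\log G_n$ in terms of the Hurwitz zeta function.
Nishizawa \cite{nis2} deduced products of Gauss and Euler type from the
higher Stirling formula. Onodera \cite{ono} gave a simple formulation of the
Weierstrass product of the Barnes function which also applies to $G_n$ (we
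rely on the abstract of \cite{ono} for this description). Marichal and
Zena\"{\i}di \cite{mz} treated Weierstrassian forms within a general
Bohr--Mollerup theory. One can also reach a canonical product through
Voros' relation between zeta-regularized and canonical products \cite{vor}.
The exponential factor then appears in terms of harmonic numbers and zeta
values, and it remains to identify it with the one in \cite{un}.

In this paper we prove the theorem of Ueno and Nishizawa directly. The
logarithm of the partial product over $1\le k<N$ telescopes, and each of its
pieces has the form $a(N)\log N+b(N)+o(1)$ with polynomials $a$ and $b$. We
apply the linear functional which sends such a sequence to $b(1)$, and the
resulting equation is the theorem. The divergent terms never have to be
cancelled, and the polynomials $Q_j$ of \cite{un} come out exactly as they
are defined there. Apart from elementary facts on Bernoulli polynomials, the
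only tool is the Euler--MacLaurin formula.

Keeping the constant term of a divergent sum is an old idea, associated with
Hadamard and Ramanujan; see \cite[Chapter XIII]{har}, and \cite{hp} for a
recent study of sums $\sum P(k)\log Q(k)$. Adamchik \cite[Section 4]{ada}
telescopes such sums with the Hurwitz zeta function, as we do. The formulas
of Section 3 are also known, and we include their short proofs. Our
contribution is the argument of Section 5, where evaluating at $N=1$ produces
the exponential factor at once, together with the proof of the classical
limit by interpolation.

The plan is as follows. Section 2 recalls the definitions. Section 3
expresses $G_n$ through the Hurwitz zeta function. Section 4 recovers the
higher Stirling formula and the classical limit. Section 5 proves the main
theorem; it uses Section 3 but nothing from Section 4.

\section{A review of the multiple gamma functions and the Hurwitz zeta function}

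\subsection{The Vign\'eras multiple gamma function}
The hierarchy of \cite{vig} starts from $G_0(z)=z$. For $n\ge1$, the
meromorphic function $G_n$ is positive on $(0,\infty)$ and satisfies
\begin{equation}\label{ax}
\begin{gathered}
G_n(z+1)=G_{n-1}(z)G_n(z),\qquad G_n(1)=1,\\
\frac{d^{n+1}}{dz^{n+1}}\log G_n(z+1)\ge0\quad\text{for } z\ge0 .
\end{gathered}
\end{equation}
Its existence and uniqueness will be reproved in Proposition \ref{hur}.

We keep the notation of \cite{un}, and cite that paper by the numbering of
its arXiv version. Thus $[u]_r=u(u-1)\cdots(u-r+1)=\sum_l{}_rS_l\,u^l$, the
Bernoulli polynomials and numbers are $B_r(x)$ and $B_r=B_r(0)$, and
$\overline B_r(t)=B_r(t-\lfloor t\rfloor)$. Polynomials $G_{n,j}(z)$ of
degree at most $n-1-j$ are defined by
\[
\binom{z-u}{n-1}=\sum_{j=0}^{n-1}G_{n,j}(z)u^j .
\]
Sums over $j$ always have this range. Setting $u=z+t$ gives
\begin{equation}\label{key}
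\binom{-t}{n-1}=\sum_jG_{n,j}(z)(z+t)^j .
\end{equation}
Logarithms and powers take their principal values. We put
$\Omega=\mathbf C\setminus(-\infty,-1]$ and
$\Delta_\delta=\{x:|\arg x|<\pi-\delta\}$ for $0<\delta<\pi$.

\subsection{The multiple $q$-gamma function}
This function occurs only in Section 4.2. For $0<q<1$ and $\Re z>-1$ it is
given by
\begin{multline}\label{qdef}
\log G_n(z+1;q)=-\binom zn\log(1-q)\\
+\sum_{k=1}^\infty\left\{\binom{z-k}{n-1}\log(1-q^k)
-\binom{-k}{n-1}\log(1-q^{z+k})\right\}.
\end{multline}
With $G_0(z;q)=(1-q^z)/(1-q)$, these functions satisfy the two equations in
\eqref{ax} (Nishizawa \cite{nis1}), and the recurrence continues them to
$\mathbf C$.

\subsection{The Hurwitz zeta function}
Let $x\notin(-\infty,0]$ and $H_s(x)=x^{1-s}/(1-s)$. For $m\ge2$, the
Euler--MacLaurin formula for $\zeta(s,x)=\sum_{k\ge0}(x+k)^{-s}$ reads
\begin{equation}\label{em}
\zeta(s,x)=-\sum_{r=0}^m\frac{B_r}{r!}H_s^{(r)}(x)
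-\frac{(-1)^m}{m!}\int_0^\infty\overline B_m(t)H_s^{(m+1)}(x+t)\,dt .
\end{equation}
It continues $\zeta(s,x)$, holomorphically in both variables, to
$\Re s>1-m$, $s\ne1$. We write $\zeta'$ for $\partial\zeta/\partial s$, and
$\zeta(s)=\zeta(s,1)$. Differentiating $\zeta(s,x)-\zeta(s,x+1)=x^{-s}$, we get
\begin{equation}\label{diff}
\zeta'(-j,x+1)-\zeta'(-j,x)=x^j\log x .
\end{equation}

\section{The Euler--MacLaurin expansion of $\zeta'(-j,x)$ and a formula for $G_n(z+1)$}
For an integer $j\ge0$, put
\begin{gather*}
h_j(x)=\frac{x^{j+1}}{j+1}\log x-\frac{x^{j+1}}{(j+1)^2},\qquad
\varphi_{j,r}=h_j^{(r)}(1),\\
P_j(x)=\sum_{r=0}^{j+1}\frac{B_r}{r!}\varphi_{j,r}\,x^{j+1-r}.
\end{gather*}

\begin{prop}[cf.\ \cite{eli}, {\cite[Proposition 1]{ada}}]\label{asy}
As $|x|\to\infty$ in $\Delta_\delta$,
\begin{equation}\label{zas}
\zeta'(-j,x)=\frac{B_{j+1}(x)}{j+1}\log x+P_j(x)+O(|x|^{-1}).
\end{equation}
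\end{prop}

\begin{proof}
We have $\partial_sH_s=-h_j$ at $s=-j$. So for $m\ge j+2$, \eqref{em} gives
\begin{equation}\label{zem}
\zeta'(-j,x)=\sum_{r=0}^m\frac{B_r}{r!}h_j^{(r)}(x)
+\frac{(-1)^m}{m!}\int_0^\infty\overline B_m(t)h_j^{(m+1)}(x+t)\,dt .
\end{equation}
Differentiating $h_j(xt)=x^{j+1}\{h_j(t)+\frac{t^{j+1}}{j+1}\log x\}$ at
$t=1$, we find
\begin{equation}\label{hr}
h_j^{(r)}(x)=x^{j+1-r}\left\{\varphi_{j,r}+\frac{[j+1]_r}{j+1}\log x\right\}.
\end{equation}
Hence the terms $r\le j+1$ of \eqref{zem} add up to the two main terms of
\eqref{zas}. For $r\ge j+2$ the logarithm in \eqref{hr} is absent. Since
$|x+t|\ge(|x|+t)\sin(\delta/2)$ for $x\in\Delta_\delta$ and $t\ge0$, the
integral in \eqref{zem} is $O(|x|^{j+1-m})$. Take $m=j+2$.
\end{proof}

The next formula is \cite[Proposition 2]{ada}. We check it directly against
\eqref{ax}, using the usual periodicity argument for uniqueness.

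\begin{prop}\label{hur}
The conditions \eqref{ax} have exactly one solution. For $n\ge1$ and
$z\in\Omega$ it is given by
\begin{equation}\label{L}
\log G_n(z+1)=\sum_jG_{n,j}(z)\{\zeta'(-j,z+1)-\zeta'(-j)\}.
\end{equation}
\end{prop}

\begin{proof}
Call the right side $L_n(z)$, and put $L_0(z)=\log(z+1)$. Clearly $L_n(0)=0$.
By Pascal's rule, $G_{n,j}(z+1)-G_{n,j}(z)$ is $G_{n-1,j}(z)$ for $j\le n-2$
and is $0$ for $j=n-1$. By \eqref{key},
$\sum_jG_{n,j}(z+1)(z+1)^j=\binom0{n-1}$, which is $1$ for $n=1$ and $0$
otherwise. Together with \eqref{diff}, these two facts give
\[
L_n(z+1)-L_n(z)=L_{n-1}(z).
\]
Next, \eqref{key} shows that
$\sum_jG_{n,j}(z)\zeta(s-j,z+1)=\sum_{k\ge1}\binom{-k}{n-1}(z+k)^{-s}$ for
$\Re s>n$. Differentiate $n+1$ times in $z$. The right side becomes
$[-s]_{n+1}\sum_k\binom{-k}{n-1}(z+k)^{-s-n-1}$, which converges for
$\Re s>-1$, so we may then differentiate at $s=0$. The polynomial
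$\sum_jG_{n,j}(z)\zeta'(-j)$ has degree less than $n$, and therefore
\begin{equation}\label{der}
L_n^{(n+1)}(z)=n!\sum_{k=1}^\infty\binom{k+n-2}{n-1}\frac1{(z+k)^{n+1}} .
\end{equation}
For real $z>-1$ this is positive and tends to $0$ as $z\to\infty$. Thus the
functions $\exp L_n(z-1)$, continued by the recurrence, satisfy \eqref{ax}.

Let $G_n$ be any solution, and assume inductively that
$\log G_{n-1}(z+1)=L_{n-1}(z)$. On $z>-1$ the function
$d(z)=\log G_n(z+1)-L_n(z)$ has period $1$, and
\[
d^{(n+1)}(z)=d^{(n+1)}(z+N)\ge-L_n^{(n+1)}(z+N)\to0\qquad(N\to\infty).
\]
So $d^{(n)}$ is monotone and periodic, hence constant. Then $d$ is a periodic
polynomial with $d(0)=0$, that is, $d=0$.
\end{proof}

By \eqref{L} and the recurrence, $G_n(z+1)$ has neither zeros nor poles in
$\mathbf C\setminus\mathbf Z_{<0}$.

\section{The asymptotic expansion of $G_n(z+1)$ and the classical limit}
The two theorems of this section cover \cite[Theorems 4.4 and 4.5]{un}.

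\subsection{The higher Stirling formula}
For $z\in\Omega$ put $f(t)=\binom{-t}{n-1}\{\log(z+t)-\log(z+1)\}$ and
\begin{align*}
F_{n,r}(z)&=f^{(r)}(1),\qquad
R_{n,m}(z)=\frac{(-1)^{m-1}}{m!}\int_1^\infty\overline B_m(t)f^{(m)}(t)\,dt,\\
M_n(z)&=\Bigl\{\binom{z+1}n+\sum_j\frac{B_{j+1}}{j+1}G_{n,j}(z)\Bigr\}\log(z+1)\\
&\qquad-\sum_jG_{n,j}(z)\Bigl\{\frac{(z+1)^{j+1}}{(j+1)^2}+\zeta'(-j)\Bigr\}.
\end{align*}
The relation $j!\,G_{n,j}(z)=(-d/dz)^j\binom z{n-1}$ converts $M_n$ to the
form printed in \cite{un}.

\begin{thm}
For $m>n$ and $z\in\Omega$,
\begin{equation}\label{gem}
\log G_n(z+1)=M_n(z)+\sum_{r=1}^m\frac{B_r}{r!}F_{n,r-1}(z)-R_{n,m}(z).
\end{equation}
For each $p\ge0$, as $|z|\to\infty$ in $\Delta_\delta$,
\[
\log G_n(z+1)=M_n(z)+\sum_{r=1}^p\frac{B_{2r}}{(2r)!}F_{n,2r-1}(z)+O(|z|^{n-2p-2}).
\]
\end{thm}

\begin{proof}
By \eqref{key}, $f(t)=\sum_jG_{n,j}(z)\{h_j'(z+t)-(z+t)^j\log(z+1)\}$. With
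\eqref{hr} this gives
\begin{align*}
F_{n,r-1}(z)&=\sum_jG_{n,j}(z)\varphi_{j,r}(z+1)^{j+1-r},\\
f^{(m)}(t)&=\sum_jG_{n,j}(z)h_j^{(m+1)}(z+t).
\end{align*}
Insert \eqref{zem} and \eqref{hr}, with $x=z+1$, into \eqref{L}. We obtain
\eqref{gem}, except that the coefficient of $\log(z+1)$ appears as
$\sum_jG_{n,j}(z)B_{j+1}(z+1)/(j+1)$. The two coefficients are the same
polynomial, because for integers $z\ge0$ (as in \cite[Lemma 5.3]{un})
\[
\sum_jG_{n,j}(z)\frac{B_{j+1}(z+1)-B_{j+1}}{j+1}
=\sum_{u=0}^z\binom{z-u}{n-1}=\binom{z+1}n .
\]
Since $G_{n,j}(z)=O(|z|^{n-1-j})$, we have $F_{n,r-1}(z)=O(|z|^{n-r})$, and
the bound on the integral in \eqref{zem} gives $R_{n,m}(z)=O(|z|^{n-m})$.
The terms of \eqref{gem} with odd $r$ vanish, as $F_{n,0}=0$ and $B_r=0$ for
odd $r\ge3$. Now choose $m\ge2p+2$.
\end{proof}

\subsection{The classical limit of $G_n(z+1;q)$}

\begin{thm}
As $q\to1-0$, $G_n(z+1;q)\to G_n(z+1)$ uniformly on compact subsets of
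$\mathbf C\setminus\mathbf Z_{<0}$.
\end{thm}

\begin{proof}
Let $n\ge1$, $\Re z>-1$ and $q=e^{-\varepsilon}$, and put
$\psi(y)=\sum_{l\ge1}l^ne^{-ly}=(-d/dy)^n(e^y-1)^{-1}$. From \eqref{qdef},
\[
\frac{d^{n+1}}{dz^{n+1}}\log G_n(z+1;q)
=\sum_{k=1}^\infty\binom{k+n-2}{n-1}\varepsilon^{n+1}\psi(\varepsilon(z+k)).
\]
The function $y^{n+1}\psi(y)$ tends to $n!$ as $y\to0$ and to $0$ as
$y\to+\infty$. Hence $|\psi(y)|\le\psi(\Re y)\le C(\Re y)^{-n-1}$ for
$\Re y>0$. So the $k$-th term is $O(k^{-2})$, uniformly in $\varepsilon$ and
locally uniformly in $z$, and the series tends locally uniformly to
\eqref{der}.

Put $d_q(z)=\log G_n(z+1;q)-\log G_n(z+1)$, and let $p_q$ be its Taylor
polynomial of degree $n$ at $0$. We have shown that $d_q^{(n+1)}\to0$, so
$d_q-p_q\to0$ locally uniformly. The two equations in \eqref{ax} imply, by
induction on $n$, that $G_n(i+1)=G_n(i+1;q)=1$ for $i=0,\dots,n$. Thus $d_q$
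vanishes at these $n+1$ points, and $p_q$ tends to $0$ there. By Lagrange
interpolation $p_q\to0$, and so $d_q\to0$, locally uniformly on $\Re z>-1$.

Finally, the theorem is clear for $n=0$. If it holds for $n-1$, the relation
$G_n(z+1;q)=G_n(z+2;q)/G_{n-1}(z+1;q)$ carries the convergence to the left,
one unit at a time.
\end{proof}

\section{The Weierstrass product representation of $G_n(z+1)$}
We come to the main theorem, which is \cite[Theorem 5.1]{un}.

\begin{thm}\label{main}
Let $n\ge1$. For $z\in\mathbf C\setminus\mathbf Z_{<0}$,
\[
G_n(z+1)=e^{F_n(z)}\prod_{k=1}^\infty
\left\{\Bigl(1+\frac zk\Bigr)^{-\binom{-k}{n-1}}e^{\Phi_n(z,k)}\right\},
\]
and the product converges absolutely and locally uniformly. Here
\begin{align*}
F_n(z)&=\sum_{j=0}^{n-1}G_{n,j}(z)Q_j(z)
+\sum_{r=0}^{n-2}\left[\frac1{r!}\frac{\partial^r}{\partial u^r}
\binom{z-u}{n-1}\right]_{u=0}^{u=z}\zeta'(-r)\\
&\qquad-\gamma\int_0^z\binom{z-u}{n-1}du,\\
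\Phi_n(z,k)&=\frac1{(n-1)!}\sum_{\mu=-1}^{n-2}
\Bigl\{\sum_{r=\mu+1}^{n-1}\frac{{}_{n-1}S_r}{r-\mu}z^{r-\mu}\Bigr\}(-1)^{\mu+1}k^\mu,\\
Q_j(z)&=P_j(z+1)-\sum_{r=0}^j\binom jrz^rP_{j-r}(1)\\
&\qquad+\frac1{j+1}\sum_{r=1}^{j+1}\binom{j+1}rB_{j+1-r}(z)
\sum_{l=1}^r\frac{(-1)^{l-1}z^l}l,
\end{align*}
and $\gamma$ is Euler's constant.
\end{thm}

We introduce the finite part in Section 5.1, prove the theorem in Section
5.2, and write out the first cases in Section 5.3.

\subsection{The finite part}
Consider the sequences of the form
\[
u_N=a(N)\log N+b(N)+o(1)\qquad(N\to\infty),
\]
where $a$ and $b$ are polynomials. They form a vector space. If
$a(N)\log N+b(N)\to0$, then $a=b=0$. So $b$ is determined by the sequence,
and we may define
\[
\Pf u_N=b(1).
\]
This functional is linear, and on a convergent sequence it equals the limit.

\begin{lem}\label{pf}
{\rm(1)} $\Pf\sum_{k=1}^{N-1}k^\mu$ is $0$ for integers $\mu\ge0$, and is
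$\gamma$ for $\mu=-1$.

{\rm(2)} For $z\in\Omega$,
\[
\Pf\zeta'(-j,z+N)=Q_j(z)+\sum_{r=0}^j\binom jrz^rP_{j-r}(1).
\]
Moreover $\Pf\zeta'(-j,N)=P_j(1)$.
\end{lem}

\begin{proof}
(1) For $\mu\ge0$ the sum is a polynomial in $N$ which vanishes at $N=1$.
For $\mu=-1$ it is $\log N+\gamma+o(1)$.

(2) Put $x=z+N$ in \eqref{zas}, and use $\log x=\log N+\log(1+z/N)$ and
$B_{j+1}(z+N)=\sum_r\binom{j+1}rB_{j+1-r}(z)N^r$. Expanding $\log(1+z/N)$ in
powers of $1/N$, we find
\[
b(N)=P_j(z+N)+\frac1{j+1}\sum_{r=1}^{j+1}\binom{j+1}rB_{j+1-r}(z)
\sum_{l=1}^r\frac{(-1)^{l-1}z^l}lN^{r-l}.
\]
Setting $N=1$ gives the first formula by the definition of $Q_j$. Setting
also $z=0$ gives the second.
\end{proof}

\subsection{Proof of the main theorem}
For $k>|z|$ we have
\[
\binom{-k}{n-1}\log\Bigl(1+\frac zk\Bigr)
=\frac1{(n-1)!}\sum_{r=0}^{n-1}\sum_{l=1}^\infty
{}_{n-1}S_r\,\frac{(-1)^{r+l-1}z^l}l\,k^{r-l}.
\]
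The terms with $\mu=r-l\ge-1$ make up $\Phi_n(z,k)$. Therefore
\[
w_k(z):=\Phi_n(z,k)-\binom{-k}{n-1}\log\Bigl(1+\frac zk\Bigr)=O(k^{-2})
\]
uniformly for bounded $z$, which proves the claim about convergence. Both
sides of the theorem are thus holomorphic on
$\mathbf C\setminus\mathbf Z_{<0}$, and we may assume $z\in\Omega$. The
coefficient of $k^{-1}$ in $\Phi_n(z,k)$ is
\[
c(z)=\frac1{(n-1)!}\sum_{r=0}^{n-1}{}_{n-1}S_r\frac{z^{r+1}}{r+1}
=\int_0^z\binom u{n-1}du=\int_0^z\binom{z-u}{n-1}du .
\]

By \eqref{key} and \eqref{diff}, the following sum telescopes:
\begin{align*}
T_N(z)&:=\sum_{k=1}^{N-1}\binom{-k}{n-1}\log(z+k)\\
&\phantom{:}=\sum_jG_{n,j}(z)\{\zeta'(-j,z+N)-\zeta'(-j,z+1)\}.
\end{align*}
We take its finite part by Lemma \ref{pf} (2), and use \eqref{L} for the
terms $\zeta'(-j,z+1)$. The linear map $t^r\mapsto P_r(1)$, applied to
\eqref{key}, shows that
$\sum_jG_{n,j}(z)\sum_r\binom jrz^rP_{j-r}(1)=\sum_jG_{n,j}(0)P_j(1)$. Hence
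\begin{align*}
\Pf T_N(z)&=\sum_jG_{n,j}(z)\{Q_j(z)-\zeta'(-j)\}
+\sum_jG_{n,j}(0)P_j(1)-\log G_n(z+1),\\
\Pf T_N(0)&=\sum_jG_{n,j}(0)\{P_j(1)-\zeta'(-j)\}.
\end{align*}
Now apply $\Pf$ to the identity
\[
\sum_{k=1}^{N-1}w_k(z)=\sum_{k=1}^{N-1}\Phi_n(z,k)-T_N(z)+T_N(0).
\]
The left side converges. By Lemma \ref{pf} (1), the sum of the $\Phi_n$
contributes $\gamma c(z)$. So
\begin{multline*}
\log G_n(z+1)=\sum_{k=1}^\infty w_k(z)+\sum_jG_{n,j}(z)Q_j(z)\\
+\sum_j\{G_{n,j}(0)-G_{n,j}(z)\}\zeta'(-j)-\gamma c(z).
\end{multline*}
By the definition of $G_{n,j}$, the bracket $[\,\cdots]_{u=0}^{u=z}$ in
$F_n(z)$ equals $G_{n,r}(0)-G_{n,r}(z)$. This difference is zero for
$r=n-1$, since $G_{n,n-1}$ is constant. The right side above is therefore
$\sum_kw_k(z)+F_n(z)$, and the theorem is proved. \qed

\subsection{Examples}
From $P_0=-x$, $P_1=-\frac{x^2}4+\frac1{12}$ and
$P_2=-\frac{x^3}9+\frac x{12}$ we get
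\[
Q_0=0,\qquad Q_1=\frac{z^2+z}2,\qquad
Q_2=\frac{z^3}2+\frac{3z^2}4+\frac z{12}.
\]
For $n=1$ and $n=2$, Theorem \ref{main} gives the products of Weierstrass
and Barnes:
\begin{align*}
\Gamma(z+1)&=e^{-\gamma z}\prod_{k=1}^\infty\Bigl(1+\frac zk\Bigr)^{-1}e^{z/k},\\
G_2(z+1)&=e^{-z\zeta'(0)-\frac{z^2+z}2-\frac{\gamma z^2}2}
\prod_{k=1}^\infty\Bigl(1+\frac zk\Bigr)^ke^{-z+\frac{z^2}{2k}}.
\end{align*}
For $n=3$ the exponent of $1+z/k$ is $-k(k+1)/2$, and
\begin{align*}
F_3(z)&=-\frac{z^3}4+\frac{z^2}8+\frac{7z}{24}-\frac{z(z-1)}2\zeta'(0)
+z\zeta'(-1)-\Bigl(\frac{z^3}6-\frac{z^2}4\Bigr)\gamma,\\
\Phi_3(z,k)&=\frac{zk}2+\frac z2-\frac{z^2}4
+\Bigl(\frac{z^3}6-\frac{z^2}4\Bigr)\frac1k .
\end{align*}

\begin{thebibliography}{99}
\bibitem{ada} V.~S. Adamchik, {\it The multiple gamma function and its
application to computation of series}, Ramanujan J. {\bf 9} (2005), 271--288;
arXiv:math/0308074.
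\bibitem{bar1} E.~W. Barnes, {\it The theory of the $G$-function}, Quart. J.
Math. {\bf 31} (1900), 264--314.
\bibitem{bar2} E.~W. Barnes, {\it On the theory of the multiple gamma
function}, Trans. Cambridge Philos. Soc. {\bf 19} (1904), 374--425.
\bibitem{eli} E. Elizalde, {\it An asymptotic expansion for the first
derivative of the generalized Riemann zeta function}, Math. Comp. {\bf 47}
(1986), 347--350.
\bibitem{hp} M. Hajli and R. P\'erez-Marco, {\it General Stirling--Ramanujan
constants are exponential periods and applications}, arXiv:2608.22113.
\bibitem{har} G.~H. Hardy, {\it Divergent Series}, Clarendon Press, Oxford, 1949.
\bibitem{mz} J.-L. Marichal and N. Zena\"{\i}di, {\it A Generalization of
Bohr--Mollerup's Theorem for Higher Order Convex Functions}, Springer, 2022;
arXiv:2009.14742.
\bibitem{nis1} M. Nishizawa, {\it On a $q$-analogue of the multiple gamma
functions}, Lett. Math. Phys. {\bf 37} (1996), 201--209; arXiv:q-alg/9505013.
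\bibitem{nis2} M. Nishizawa, {\it Infinite product representations for
multiple gamma function}, arXiv:math/0404077.
\bibitem{ono} K. Onodera, {\it Weierstrass product representations of multiple
gamma and sine functions}, Kodai Math. J. {\bf 32} (2009), 77--90.
\bibitem{un} K. Ueno and M. Nishizawa, {\it Multiple gamma functions and
multiple $q$-gamma functions}, Publ. Res. Inst. Math. Sci. {\bf 33} (1997),
813--838; arXiv:q-alg/9605002.
\bibitem{var} I. Vardi, {\it Determinants of Laplacians and multiple gamma
functions}, SIAM J. Math. Anal. {\bf 19} (1988), 493--507.
\bibitem{vig} M.-F. Vign\'eras, {\it L'\'equation fonctionnelle de la fonction
z\^eta de Selberg du groupe modulaire $PSL(2,\mathbf Z)$}, Ast\'erisque
{\bf 61} (1979), 235--249.
\bibitem{vor} A. Voros, {\it Spectral functions, special functions and the
Selberg zeta function}, Comm. Math. Phys. {\bf 110} (1987), 439--465.
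\end{thebibliography}

\end{document}
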